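\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FT}{\mathbb{FT}}
\newcommand{\cR}{\mathrel{\mathcal{R}}}
\newcommand{\cL}{\mathrel{\mathcal{L}}}
\newcommand{\cH}{\mathrel{\mathcal{H}}}
\newcommand{\cD}{\mathrel{\mathcal{D}}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}

\title[Groups of tropical matrices via centring]{A short classification of the Sch\"utzenberger groups and maximal subgroups of tropical matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

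\begin{document}
\keywords{tropical matrices, Sch\"utzenberger groups, maximal subgroups, matrix scaling}
\maketitle

\begin{abstract}
We give a short and elementary proof of Aird's classification of the Sch\"utzenberger groups of $n \times m$ tropical matrices and of the maximal subgroups of the monoid $M_n(\T)$. We rescale a matrix so that the finite entries in each row and each column sum to zero. This rescaling is unique, so the group can be read off from the row and column permutations which preserve it. The same normalisation, applied block by block, gives one construction from which both lists of groups are realised.
\end{abstract}

\section{Introduction}
Matrices over the tropical semiring $\T = \R \cup \{-\infty\}$ form a category $M(\T)$, which contains the monoid $M_n(\T)$ of $n \times n$ matrices for every $n$. Each $\cH$-class of $M(\T)$ carries a group, its Sch\"utzenberger group, and the classes containing idempotents give the maximal subgroups of these monoids.

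The maximal subgroups of $M_2(\T)$ were found by Johnson and Kambites \cite{JK2by2}, and Shitov \cite{Shitov} proved that every subgroup of $M_n(\T)$ has a faithful representation by $n \times n$ monomial matrices. Over the finitary semiring $\FT = \T \setminus \{-\infty\}$, Izhakian, Johnson and Kambites \cite{IJK} showed that a maximal subgroup is the direct product of $\R$ and a finite group, and every finite group occurs for large $n$ \cite{JKMetric}. Aird \cite{Aird} repaired the proof of the description in \cite{IJK} of the finite groups occurring for a given $n$. He also determined all Sch\"utzenberger groups of $M_{n \times m}(\T)$ and all maximal subgroups of $M_n(\T)$ \cite[Theorems 6.3 and 7.8]{Aird}. His argument uses tropical duality, an analysis of eigenvalues and common eigenvectors, two constructions with rationally independent entries and lengthy case distinctions, and, for idempotents, the theory of pure dimension.

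In this paper, we prove both of Aird's theorems in full, assuming only the textbook facts in Proposition~\ref{prop:standard}. Three observations replace the machinery above. First, every matrix has exactly one rescaling which is \emph{centred}, meaning that the finite entries of each row and column sum to zero. By uniqueness, the permutation part of a symmetry of a centred matrix is again a symmetry. Second, distinct real vectors with a common sum and a common maximum are tropically independent, and stay so under small perturbations. This makes it easy to build a centred matrix of full rank with a prescribed group. Third, in a full rank idempotent the identity is the only permutation of maximal weight, so a symmetry must permute rows and columns in the same way.

Several ingredients are due to others. The passage to monomial matrices follows \cite{Shitov,IJK,Aird}, and automorphisms of tropical modules are also studied in \cite{JMT}. From \cite{Aird} we take the notion of a paired 2-closed group, the decomposition into connected components, and the ideas of colouring entries by orbits and discarding superfluous orbits. Idempotents with off-diagonal entries near $-1$ are used in \cite{IJK,Aird}. Centring is the logarithmic form of a classical matrix scaling \cite{CurtisReid,RothblumZenios}. Our contribution is its application to this problem, together with the construction in Section~\ref{sec:schutz}.

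There are five further sections. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:units} expresses Sch\"utzenberger groups in terms of monomial matrices. In Section~\ref{sec:centred} we compute these groups by centring. The two classifications, each followed by its counterpart over $\FT$, are proved in Sections~\ref{sec:schutz} and~\ref{sec:max}.

\section{Preliminaries} \label{sec:prelim}
We write $\N = \{1,2,\dots\}$, and $\cS_\Omega$ or $\cS_n$ for a symmetric group.

\subsection{Tropical matrices}
The operations of $\T$ are $a \oplus b = \max(a,b)$ and $a \otimes b = a+b$. Juxtaposition of matrices always means the tropical product, while $+$, $\sum$ and $\cdot$ have their classical meanings. Row $i$ of $A$ is denoted by $A_i$, and vectors are compared entrywise. A vector or matrix is \emph{null} if all its entries are $-\infty$, \emph{real} if none are, and \emph{zero} if all its entries are the real number $0$.

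A \emph{unit} is a square matrix with exactly one finite entry in each row and column. Units are invertible, and each is uniquely the product of a diagonal unit and a \emph{permutation matrix}, that is, a unit whose finite entries are $0$. A \emph{rescaling} of $A$ is a matrix $(A_{ij} + x_i + y_j)$ with all $x_i,y_j \in \R$, or equivalently a product $DAD'$ with $D,D'$ diagonal units.

The rows of $A$ are \emph{independent} if none is a tropical linear combination of the others. In that case no row is null and no row is a tropical scalar multiple of another. We say $A$ has \emph{full rank} if its rows are independent and so are its columns. Rescaling preserves this property.

\subsection{Green's relations}
For $A,B \in M(\T)$, write $A \cL B$ if $A = YB$ and $B = XA$ for some matrices $X,Y$, and define $\cR$ dually. Then $\cH$ is the intersection of these two relations and $\cD$ is the equivalence they generate. All matrices in the $\cH$-class $H_A$ of $A$ have the same size. The \emph{Sch\"utzenberger group} $\Gamma_A$ consists of the maps $H_A \to H_A$, $X \mapsto SX$, where $S$ ranges over the matrices with $SH_A \subseteq H_A$. The \emph{Sch\"utzenberger groups of $M_{n \times m}(\T)$} are the groups $\Gamma_A$ with $A$ of size $n \times m$.

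The following facts hold in every semigroup \cite[Sections 2.2 and 2.4]{CP}. They apply to $M(\T)$ once all undefined products are set equal to an adjoined zero.

\begin{proposition} \label{prop:standard}
The group $\Gamma_A$ acts simply transitively on $H_A$, and $\Gamma_A \cong \Gamma_B$ whenever $A \cD B$. The maximal subgroups of $M_n(\T)$ are the classes $H_E$ with $E \in M_n(\T)$ idempotent, and for these $H_E \cong \Gamma_E$.
\end{proposition}

Rescaling does not change the $\cD$-class, and neither does deleting a row or column which is a combination of the others. Hence every non-null matrix is $\cD$-related to a submatrix of full rank. In the other direction, we may \emph{inflate} $A$ to any larger size by forming $(A_{f(i),g(j)})$ for surjections $f$ and $g$. This matrix is $\cD$-related to $A$, and it is idempotent if $A$ is idempotent and $f = g$.

For a real matrix $A$, the class $H_A$ and the group $\Gamma_A$ are the same in $M(\FT)$ as in $M(\T)$. Indeed, if $B \cH A$, then each row of $B = XA$ is real or null, and $A = BY$ rules out null rows. Moreover, in any equation $B = XA$ or $B = AX$ with $A$ and $B$ real, the entries $-\infty$ of $X$ may be replaced by a sufficiently negative real number. Finally, the action of $S$ on $H_A$ is determined by $SA$.

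\section{Reduction to units} \label{sec:units}
In this section, we describe $\Gamma_A$ when $A$ has full rank, and give a test for full rank. Part \textit{(ii)} of the first lemma is the well-known uniqueness of tropical bases (see \cite{BSS}), whose proof we include.

\begin{lemma} \label{lem:basis}
Suppose the rows of $A$ are independent.
\begin{enumerate}[(i)]
\item If $XA = A$, then $X_{ii} = 0$ for all $i$.
\item If $B \cL A$ and $B$ has the same size as $A$, then $B = PA$ for a unique unit $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(i)} We have $A_i = \bigoplus_k X_{ik} \otimes A_k$, so $X_{ii} \leq 0$ as $A_i$ is not null. If $X_{ii} < 0$, then the term $k = i$ can be omitted, contrary to independence.

\textit{(ii)} Write $B = XA$ and $A = YB$. By \textit{(i)} applied to $YX$, for each $i$ there is some $k$ with $Y_{ik} + X_{ki} = 0$. Then
\[ A_i \geq Y_{ik} \otimes B_k \geq (Y_{ik} + X_{ki}) \otimes A_i = A_i, \]
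so $B_k = X_{ki} \otimes A_i$. As the rows of $A$ are non-null and none is a multiple of another, $i \mapsto k$ is a bijection, and $P$ exists and is unique.
\end{proof}

Let $G_A$ be the set of pairs of units $(P,Q)$ with $PA = AQ$. It is a group under componentwise multiplication.

\begin{proposition} \label{prop:units}
If $A$ has full rank, then $\Gamma_A \cong G_A$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:basis}\textit{(ii)} and its dual, $(P,Q) \mapsto PA = AQ$ is a bijection from $G_A$ to $H_A$. Hence, for $(P,Q) \in G_A$, left multiplication by $P$ maps $H_A$ to itself. The resulting homomorphism $G_A \to \Gamma_A$ is bijective, since both groups act simply transitively on $H_A$.
\end{proof}

\begin{lemma} \label{lem:test}
Suppose that for each row index $i$ there is a column index $j$, with $A_{ij}$ finite, such that for every $k \neq i$
\begin{equation} \label{eq:test}
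A_{ij} + A_{kl} > A_{il} + A_{kj} \quad \text{for some } l.
\end{equation}
Then the rows of $A$ are independent. In particular, a square matrix with finite diagonal has full rank if $A_{ii} + A_{kk} > A_{ik} + A_{ki}$ for all $i \neq k$.
\end{lemma}
\begin{proof}
If $A_i = \bigoplus_{k \neq i} \lambda_k \otimes A_k$, then $A_{ij} = \lambda_k + A_{kj}$ for some $k \neq i$. So $A_{ij} + A_{kl} = (\lambda_k + A_{kl}) + A_{kj} \leq A_{il} + A_{kj}$ for all $l$, contradicting \eqref{eq:test}. For the last claim, take $j = i$ and $l = k$, both in $A$ and in its transpose.
\end{proof}

\section{Centred matrices} \label{sec:centred}
We now compute $G_A$. Call a matrix \emph{centred} if the finite entries in each row, and in each column, have classical sum $0$. The next lemma is classical in multiplicative notation \cite{CurtisReid,RothblumZenios}.

\begin{lemma} \label{lem:centre}
Every matrix has exactly one centred rescaling.
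\end{lemma}
\begin{proof}
Let $S$ be the set of positions of the finite entries of $A$, and regard $A$ as a vector in the Euclidean space $\R^S$. Let $W$ be the subspace spanned by the indicator vectors of the rows and of the columns. The rescalings of $A$ form the coset $A + W$, and such a matrix is centred precisely when it lies in $W^\perp$. Now use $\R^S = W \oplus W^\perp$.
\end{proof}

An \emph{automorphism} of $A$ is a pair $(\sigma,\tau)$ of permutations of the row and column indices with $A_{\sigma(i),\tau(j)} = A_{ij}$ for all $i,j$. These form a finite group $\Aut(A)$, which we identify with the group of pairs of permutation matrices in $G_A$. Two matrices are \emph{isomorphic} if they differ by permutations of rows and columns.

Consider the bipartite graph which joins row $i$ to column $j$ when $A_{ij}$ is finite. We call $A$ \emph{connected} if this graph is, and we call a connected centred matrix of full rank a \emph{brick}. The components of the graph determine submatrices, the \emph{components} of $A$. Thus a centred matrix of full rank is isomorphic to the \emph{direct sum} of its components, that is, their block diagonal arrangement with $-\infty$ elsewhere, and these components are bricks. Conversely, any direct sum of bricks is centred and has full rank.

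\begin{theorem} \label{thm:structure}
Let $C_1,\dots,C_z$ be pairwise non-isomorphic bricks, and let $A$ be isomorphic to the direct sum of $h_\alpha$ copies of each $C_\alpha$. Then
\[ \Gamma_A \cong \prod_{\alpha=1}^z \big( (\R \times \Aut(C_\alpha)) \wr \cS_{h_\alpha} \big). \]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:units}, it is enough to find $G_A$. Given $(P,Q) \in G_A$, write $P = DP_0$ and $Q = D'Q_0$, with $D,D'$ diagonal units and $P_0,Q_0$ permutation matrices. Then
\[ A = D\,(P_0AQ_0^{-1})\,D'^{-1}. \]
Both $A$ and $P_0AQ_0^{-1}$ are centred, so they are equal by Lemma~\ref{lem:centre}. Hence $(P_0,Q_0) \in \Aut(A)$, and so $G_A = N \rtimes \Aut(A)$, where $N$ is the normal subgroup of diagonal pairs in $G_A$.

A diagonal pair with entries $x_i$ and $y_j$ lies in $N$ if and only if $x_i = y_j$ whenever $A_{ij}$ is finite. So $N$ is a product of copies of $\R$, one for each component, and $\Aut(A)$ permutes these copies as it permutes the components. An automorphism of $A$ amounts to a permutation of the components together with an isomorphism from each component to its image. Therefore $\Aut(A) \cong \prod_\alpha (\Aut(C_\alpha) \wr \cS_{h_\alpha})$, with the base groups acting trivially on $N$, and the formula follows.
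\end{proof}

\begin{example}
For real $a,b < 0$, the centred rescaling of the idempotent $E = \left(\begin{smallmatrix} 0 & a \\ b & 0 \end{smallmatrix}\right)$ is $\left(\begin{smallmatrix} c & -c \\ -c & c \end{smallmatrix}\right)$, where $c = -(a+b)/4$. Hence $H_E \cong \R \times \cS_2$, although $\Aut(E)$ is trivial when $a \neq b$. Centring thus reveals the hidden symmetry pointed out in \cite[Section 7]{Aird}.
\end{example}

We shall need the following three matrices:
\[ (0), \qquad
U = \begin{pmatrix} 0 & 0 \\ -\infty & 0 \end{pmatrix}, \qquad
V = \begin{pmatrix} 0 & -1 & 1 \\ -\infty & 1 & -1 \\ -\infty & -\infty & 0 \end{pmatrix}. \]
They are bricks by Lemma~\ref{lem:test}. Counting finite entries in rows and columns shows that their automorphism groups are trivial. The first two are idempotent, and $V$ becomes idempotent when $1$ is subtracted from its second row.

\begin{lemma} \label{lem:small}
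The only brick with a single row or a single column is $(0)$. A brick with exactly two rows or exactly two columns is isomorphic to $U$ or has a non-trivial automorphism.
\end{lemma}
\begin{proof}
The first claim is clear. Suppose a brick has two rows, and let $u$ and $v$ be columns $w$ for which $w_1 - w_2 \in [-\infty,\infty]$ is largest and smallest, respectively. A column containing $-\infty$ is a multiple of $u$ or $v$, and a real column $w$ equals $((w_1 - u_1) \otimes u) \oplus ((w_2 - v_2) \otimes v)$. So the brick is $2 \times 2$, and dually the same holds if it has two columns. Being connected, it has at most one entry $-\infty$. Being centred, it is then isomorphic to $U$ or of the form $\left(\begin{smallmatrix} c & -c \\ -c & c \end{smallmatrix}\right)$.
\end{proof}

\section{Classification of the Sch\"utzenberger groups} \label{sec:schutz}
In this section, we determine which finite groups are automorphism groups of bricks, and deduce the first classification.

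Let a group $G$ act faithfully on each of two non-empty finite sets $\Omega$ and $\Theta$, so that $G \leq \cS_\Omega \times \cS_\Theta$. We refer to the orbits of $G$ on $\Omega \times \Theta$ as \emph{colours}. Following \cite{Aird}, $G$ is \emph{paired 2-closed} on $\Omega$ and $\Theta$, or on $|\Omega|$ and $|\Theta|$ points, if it contains every $(\sigma,\tau) \in \cS_\Omega \times \cS_\Theta$ which maps each colour to itself. A \emph{block} is a set $\Delta \times \Lambda$, where $\Delta \subseteq \Omega$ and $\Lambda \subseteq \Theta$ are orbits. Each block is a union of colours.

Define a real matrix $B$, indexed by $\Omega \times \Theta$, one block at a time. On a block consisting of a single colour, let $B$ be zero. On any other block, give the colours distinct real values, subtract the mean of the entries of the block, and then divide by the largest entry, which is now positive.

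\begin{lemma} \label{lem:B}
Let $G$ be paired 2-closed on $\Omega$ and $\Theta$, and let $B$ be as above.
\begin{enumerate}[(i)]
\item $G$ is the group of automorphisms of $B$ which map each block to itself.
\item Each block of $B$ is centred. Each row or column of $B$ is zero or has largest entry $1$.
\item Distinct points of an orbit index distinct rows or columns. A point indexing a zero row or column is fixed by $G$.
\item If $B$ has no zero row or column, then there are centred real matrices $A$ arbitrarily close to $B$ with $\Aut(A) = G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two positions in a block have the same entry if and only if they have the same colour, which gives \textit{(i)}. By transitivity, the rows of a block are rearrangements of one another, and so are its columns. Hence each has sum $0$ and the same largest entry as the block, which gives \textit{(ii)}.

If two points of an orbit in $\Omega$ indexed equal rows, then their transposition, paired with the identity on $\Theta$, would lie in $G$ by \textit{(i)}. This is impossible, as $G$ is faithful on $\Theta$. If one row in an orbit is zero then all are, so the orbit is a single point. Columns are dual, proving \textit{(iii)}.

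For \textit{(iv)}, obtain $A$ from $B$ by classically multiplying each block by a positive factor close to $1$, in such a way that no non-zero number occurs in two different blocks. If the factors are chosen in turn, each has only finitely many values to avoid. Then $A$ is centred and $G \leq \Aut(A)$. An automorphism of $A$ moves each non-zero entry within its own block. Every row and column has a non-zero entry, so the automorphism preserves every orbit, and hence every block. It therefore preserves $B$, and lies in $G$ by \textit{(i)}.
\end{proof}

\begin{proposition} \label{prop:realise}
Let $G$ be a non-trivial group which is paired 2-closed on $n$ and $m$ points. Then $G \cong \Aut(A)$ for some real brick $A$ with at most $n$ rows, at most $m$ columns, and a positive entry.
\end{proposition}
\begin{proof}
Among the paired 2-closed actions of $G$ with $|\Omega| \leq n$ and $|\Theta| \leq m$, choose one with $|\Omega| + |\Theta|$ least, and form $B$. We claim that the rows of $B$ are non-zero and distinct. Otherwise, by Lemma~\ref{lem:B}\textit{(iii)}, there is an orbit $\Delta \subseteq \Omega$ such that either
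\begin{enumerate}[(a)]
\item $\Delta$ is a single point, indexing a zero row, or
\item there is a $G$-equivariant bijection $f$ from $\Delta$ to another orbit with $B_\omega = B_{f(\omega)}$ for all $\omega \in \Delta$.
\end{enumerate}
(If $B_\omega = B_{\omega'}$ with $\omega \neq \omega'$, then $f$ is given by $g\omega \mapsto g\omega'$.) In both cases $G$ is faithful on $\Omega \setminus \Delta$, which is therefore non-empty. Suppose $(\sigma,\tau) \in \cS_{\Omega \setminus \Delta} \times \cS_\Theta$ preserves each colour in $(\Omega \setminus \Delta) \times \Theta$. Then $\sigma$ and $\tau$ preserve orbits. Extend $\sigma$ to $\Delta$ by the identity in case (a), and by $f^{-1}\sigma f$ in case (b). The extended pair preserves $B$ and every block, so lies in $G$. Thus $G$ is paired 2-closed on $\Omega \setminus \Delta$ and $\Theta$, contradicting minimality. This proves the claim.

Now fix a row $i$, and choose $j$ with $B_{ij} = 1$. Let $k \neq i$, so that $B_{ij} \geq B_{kj}$. The rows $B_i$ and $B_k$ are distinct and have the same sum, so $B_{kl} > B_{il}$ for some $l$. Adding these inequalities gives \eqref{eq:test} for $B$. By symmetry, the transpose of $B$ has the same properties. These finitely many strict inequalities persist in every real matrix sufficiently close to $B$. By Lemma~\ref{lem:test}, such a matrix has full rank, and it is connected and has a positive entry. The result now follows from Lemma~\ref{lem:B}\textit{(iv)}.
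\end{proof}

In both classification theorems we allow $z = 0$. The empty product is the trivial group, which is the group of a null matrix.

\begin{theorem}[{\cite[Theorem 6.3]{Aird}}] \label{thm:schutz}
A group is isomorphic to a Sch\"utzenberger group of $M_{n \times m}(\T)$ if and only if it is isomorphic to $\prod_{\alpha=1}^z ((\R \times G_\alpha) \wr \cS_{h_\alpha})$ for some groups $G_\alpha$ and some $h_\alpha,n_\alpha,m_\alpha \in \N$ satisfying:
\begin{enumerate}[(i)]
\item $\sum_\alpha n_\alpha h_\alpha \leq n$;
\item $\sum_\alpha m_\alpha h_\alpha \leq m$;
\item $G_\alpha$ is paired 2-closed on $n_\alpha$ and $m_\alpha$ points, for every $\alpha$;
\item $\min(n_\alpha,m_\alpha) = 1$ for at most one $\alpha$;
\item there are at most two $\alpha$ with $G_\alpha$ trivial and $\min(n_\alpha,m_\alpha) \leq 2$.
\end{enumerate}
\end{theorem}
\begin{proof}
A non-null $n \times m$ matrix is $\cD$-related to a full rank submatrix, and hence to the centred rescaling $A$ of that submatrix. Apply Theorem~\ref{thm:structure} to $A$. Let $G_\alpha = \Aut(C_\alpha)$ and let $C_\alpha$ have size $n_\alpha \times m_\alpha$, so that \textit{(i)} and \textit{(ii)} hold. As $C_\alpha$ has distinct rows and distinct columns, $G_\alpha$ is faithful on its columns and on its rows. A pair of permutations preserving each orbit of $G_\alpha$ on positions preserves $C_\alpha$, so \textit{(iii)} holds. The $C_\alpha$ are pairwise non-isomorphic, so \textit{(iv)} and \textit{(v)} follow from Lemma~\ref{lem:small}.

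Conversely, given data satisfying \textit{(i)--(v)}, choose bricks $C_\alpha$ as follows.
\begin{enumerate}[(1)]
\item If $G_\alpha$ is non-trivial, use Proposition~\ref{prop:realise}.
\item If $G_\alpha$ is trivial and $\min(n_\alpha,m_\alpha) \geq 3$, use $V$.
\item By \textit{(v)}, at most two indices remain. If there is one, use $(0)$. If there are two, then one has $\min(n_\alpha,m_\alpha) = 2$ by \textit{(iv)}; use $U$ for it and $(0)$ for the other.
\end{enumerate}
In every case $\Aut(C_\alpha) \cong G_\alpha$, and $C_\alpha$ has at most $n_\alpha$ rows and $m_\alpha$ columns. For real $t > 0$, the map $x \mapsto t \cdot x$ is an automorphism of $\T$, so $t \cdot C_\alpha$ is a brick with the same automorphism group. The bricks in (1) and (2) have positive entries, so we may multiply them in this way to make their largest entries distinct. The $C_\alpha$ are then pairwise non-isomorphic. By Theorem~\ref{thm:structure}, the direct sum of $h_\alpha$ copies of each $C_\alpha$ has the required group, and by \textit{(i)} and \textit{(ii)} it can be inflated to size $n \times m$.
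\end{proof}

\begin{corollary} \label{cor:schutz}
A group is isomorphic to a Sch\"utzenberger group of $M_{n \times m}(\FT)$ if and only if it is isomorphic to $\R \times G$ with $G$ paired 2-closed on $n$ and $m$ points.
\end{corollary}
\begin{proof}
For a real matrix, the matrix $A$ in the proof above is real, and so is a single brick. Adjoining fixed points preserves paired 2-closure, so $\Aut(A)$ is paired 2-closed on $n$ and $m$ points. Conversely, inflate $(0)$ or the brick given by Proposition~\ref{prop:realise}.
\end{proof}

\section{Classification of the maximal subgroups} \label{sec:max}
In this section, we adapt both halves of the preceding proof to idempotents. A group $G \leq \cS_\Omega$ is \emph{2-closed} on $\Omega$, or on $|\Omega|$ points, if it contains every permutation which maps each orbit of $G$ on $\Omega \times \Omega$ to itself. Such a group is paired 2-closed on $\Omega$ and $\Omega$, since a pair $(\sigma,\tau)$ preserving the diagonal has $\sigma = \tau$. Adjoining or deleting fixed points preserves 2-closure, because an orbit of pairs involving a fixed point is a product of two orbits of points.

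\begin{lemma} \label{lem:idem}
Every non-null idempotent $E \in M_n(\T)$ is $\cD$-related to a centred full rank matrix $A \in M_r(\T)$, with $r \leq n$, whose diagonal is finite and whose automorphisms all have the form $(\sigma,\sigma)$. If $E$ is real, then so is $A$.
\end{lemma}
\begin{proof}
Delete redundant rows of $E$ to obtain a matrix $B \cL E$ with $r$ independent rows, and write $E = XB$. The rows of $B$ are rows of an idempotent, so $B = BE = BXB$. Hence $F = BX$ is an $r \times r$ idempotent with $FB = B$, and $F \cR B$. Any dependence among the rows of $F$ would pass to $FB = B$, so the rows of $F$ are independent. By Lemma~\ref{lem:basis}\textit{(i)}, $F_{ii} = 0$ for all $i$. In particular $X$ has no null column, so $F$ is real if $E$ is.

For $i \neq k$, idempotency gives
\[ F_i \geq F_{ik} \otimes F_k \geq (F_{ik} + F_{ki}) \otimes F_i. \]
Since $F_i$ is not a multiple of $F_k$, it follows that $F_{ik} + F_{ki} < 0$. So $F$ has full rank by Lemma~\ref{lem:test}.

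Define the \emph{weight} of $\pi \in \cS_r$ in $F$ to be $\sum_i F_{i,\pi(i)}$. By the inequalities $F_{ab} + F_{bc} \leq F_{ac}$, a cycle of $\pi$ sending $i$ to $k \neq i$ contributes at most $F_{ik} + F_{ki} < 0$. So the identity is the only permutation of maximal weight. Rescaling adds the same constant to all weights, so this is also true in the centred rescaling $A$ of $F$. If $(\sigma,\tau) \in \Aut(A)$, then the weight of $\tau\sigma^{-1}$ in $A$ is $\sum_i A_{\sigma(i),\tau(i)} = \sum_i A_{ii}$, and so $\sigma = \tau$.
\end{proof}

\begin{proposition} \label{prop:realiseidem}
Let $G$ be a non-trivial group which is 2-closed on $n$ points. Then $G \cong \Aut(C)$ for some real brick $C$ which has a positive entry and is a rescaling of an $r \times r$ idempotent, where $r \leq n$.
\end{proposition}
\begin{proof}
Delete the fixed points of $G$, leaving $r \geq 2$ points. By Lemma~\ref{lem:B}\textit{(iii)} and \textit{(iv)}, there is a centred real $r \times r$ matrix $A$ with $\Aut(A) = \{(g,g) \colon g \in G\}$. Multiplying $A$ by a small positive number, we may assume $|A_{ij}| \leq 1/6$ for all $i,j$. Let
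\[ C_{ij} = A_{ij} + \delta_{ij} - 1/r, \]
where $\delta_{ij}$ is the Kronecker delta. Then $C$ is centred, and each diagonal entry is positive and exceeds every off-diagonal entry. So $C$ is a brick by Lemma~\ref{lem:test}, and its automorphisms have the form $(\sigma,\sigma)$. A pair of this form preserves $C$ if and only if it preserves $A$, so $\Aut(C) = \Aut(A)$.

The rescaling $E_{ij} = C_{ij} - C_{ii}$ has zero diagonal, and its other entries lie in $[-4/3,-2/3]$. Hence $E_{ik} + E_{kj} \leq E_{ij}$ for all $i,j,k$, with equality when $k = i$. So $E$ is idempotent.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.8]{Aird}}] \label{thm:max}
A group is isomorphic to a maximal subgroup of $M_n(\T)$ if and only if it is isomorphic to $\prod_{\alpha=1}^z ((\R \times G_\alpha) \wr \cS_{h_\alpha})$ for some groups $G_\alpha$ and some $h_\alpha,n_\alpha \in \N$ satisfying:
\begin{enumerate}[(i)]
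\item $\sum_\alpha n_\alpha h_\alpha \leq n$;
\item $G_\alpha$ is 2-closed on $n_\alpha$ points, for every $\alpha$;
\item $n_\alpha = 1$ for at most one $\alpha$;
\item there are at most two $\alpha$ with $G_\alpha$ trivial and $n_\alpha \leq 2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a non-null idempotent, apply Theorem~\ref{thm:structure} to the matrix $A$ of Lemma~\ref{lem:idem}. As the diagonal of $A$ is finite, each component $C_\alpha$ is a principal submatrix, of size $n_\alpha \times n_\alpha$ say, and \textit{(i)} holds. An automorphism of $C_\alpha$ extends by the identity to an automorphism of $A$, so it has the form $(\sigma,\sigma)$. Thus $G_\alpha = \Aut(C_\alpha)$ is the group of all permutations preserving a labelling of the ordered pairs of $n_\alpha$ points, and so is 2-closed. Lemma~\ref{lem:small} gives \textit{(iii)} and \textit{(iv)}.

Conversely, carry out the construction in the proof of Theorem~\ref{thm:schutz} with $m_\alpha = n_\alpha$, using Proposition~\ref{prop:realiseidem} in step (1). Each brick used is a rescaling of an idempotent, and remains so after multiplication by $t > 0$. Their direct sum is therefore a rescaling of an idempotent with at most $n$ rows. Inflating this idempotent gives an idempotent of $M_n(\T)$ with the required group.
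\end{proof}

Finally, we recover the classification over $\FT$, stated in \cite[Theorem 5.10]{IJK} and given a corrected proof in \cite{Aird}.

\begin{corollary}
A group is isomorphic to a maximal subgroup of $M_n(\FT)$ if and only if it is isomorphic to $\R \times G$ with $G$ 2-closed on $n$ points.
\end{corollary}
\begin{proof}
For a real idempotent, the matrix $A$ of Lemma~\ref{lem:idem} is real, and so is a single brick. The group $\Aut(A)$ is 2-closed on $r \leq n$ points, and hence on $n$ points. Conversely, inflate $(0)$ or the idempotent given by Proposition~\ref{prop:realiseidem}.
\end{proof}

\end{document}
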